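\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{fact}{Fact}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sX}{\mathsf X}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bc}{\mathbf c}
\newcommand{\bJ}{\mathbf J}
\newcommand{\eu}{\mathbf{eu}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
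\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title[Cuspidal families and truncated induction]{Cuspidal Calogero--Moser families and truncated induction for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a truncated induction for Calogero--Moser families. For every complex reflection group and every parameter, we prove that a family is cuspidal if and only if it is not induced from a proper parabolic subgroup. The proof is case-free. For the groups $G(m,p,n)$ and for all groups of rank two, we show that cuspidality can be read off from branching multiplicities. This extends a theorem of Bellamy and Thiel on the Coxeter groups of type $A$, $B$, $D$ and $I_2(m)$. We also list the cuspidal families of $G(m,p,n)$ for $n\ge3$.
\end{abstract}

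\maketitle

\section*{Introduction}

The irreducible characters of a finite Coxeter group are partitioned into Lusztig families by means of the Hecke algebra, and into Calogero--Moser families by means of the rational Cherednik algebra at $t=0$. Gordon and Martino \cite{GM} conjectured that the two partitions agree. Each comes with a notion of cuspidality. A Lusztig family is cuspidal if it cannot be obtained by truncated induction from a proper parabolic subgroup. A Calogero--Moser family is cuspidal if the corresponding point of the Calogero--Moser space is a symplectic leaf \cite{Be1}. The purpose of this paper is to explain why these conditions are related, and to extend the relation to all complex reflection groups.

\subsection*{Cuspidal families}
Our starting point is the main theorem of Bellamy and Thiel \cite[Theorem A]{BT}.

\begin{fact}
In types $A$, $B$, $D$ and $I_2(m)$, and for all real parameters, the cuspidal Lusztig families and the cuspidal Calogero--Moser families coincide.
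\end{fact}

Their proof lists the cuspidal families on each side and compares the lists. They conjecture that the statement holds for all finite Coxeter groups \cite[Conjecture B]{BT}. Bonnaf\'e and Thiel \cite{BoT} verified it by computer for $F_4$, and Ciubotaru \cite{Ci} obtained partial results in type $E$. Bellamy and Thiel also point out that no counterpart of truncated induction was known on the Calogero--Moser side.

From now on $(\h,W)$ is any finite complex reflection group, $\bc$ is any complex parameter, and ``family'' means Calogero--Moser $\bc$-family.

\subsection*{Truncated induction}
Let $\sH$ be the rational Cherednik algebra at $t=0$ and $\sX$ the spectrum of its centre. Take $b\in\h$ and a point $z\in\sX$ over $(Wb,0)\in\h/W\times\h^*/W$. A simple $\sH$-module $L$ with central character $z$ gives two group representations. Its fibre $L_b$ at $b$ is a $W_b$-module, and its space $L^\h$ of singular vectors is a $W$-module. For $\mu\in\Irr W_b$ we put
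\[
\bJ_{z,b}(\mu)=\sum_L\,[L_b:\mu]\,L^\h .
\]
This turns out to be a subrepresentation of $\Ind_{W_b}^W\mu$. A family $\F$ of $W$ is \emph{$\bJ$-induced} from a family $\F'$ of a parabolic subgroup $W'$ if some $\bJ_{z,b}$ with $W_b=W'$ restricts to a bijection $\F'\to\F$. We write $L(\lambda)$ for the simple module of the restricted algebra labelled by $\lambda\in\Irr W$.

\begin{main}\label{A}
Let $W$ be a complex reflection group and $\bc$ any parameter.
\begin{enumerate}
\item[(a)] A family is cuspidal if and only if it is not $\bJ$-induced from a proper parabolic subgroup.
\item[(b)] Every family is $\bJ$-induced from a cuspidal family.
\item[(c)] If $\F$ is $\bJ$-induced from $\F'$, then the leaves of $\F$ and $\F'$ have the same codimension, and $L(\bJ_{z,b}\,\mu)\simeq\Ind_{W'}^WL(\mu)$ as $W$-modules for all $\mu\in\F'$.
\end{enumerate}
\end{main}

The main ingredient is Theorem \ref{leaf}. It says that a point flowing to a $\C^*$-fixed point lies on the same leaf as that fixed point exactly when its simple modules have irreducible, pairwise distinct spaces of singular vectors which exhaust the family.

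To compare $\bJ$ with Lusztig's $\mathbf j$-induction, write $\chi_\F$ for the part of a character $\chi$ whose constituents lie in $\F$. When $\mathbf j$, or its twist by the sign character, gives a bijection of Lusztig families $\F'\to\F$, that bijection is $\mu\mapsto(\Ind\mu)_\F$. This formula makes sense for every complex reflection group. Let $\lambda_\F$ be the member of $\F$ with the smallest $b$-invariant.

\begin{main}\label{B}
Let $W$ be a complex reflection group, $\bc$ any parameter, $W'$ a proper parabolic subgroup and $\F$ a family of $W$.
\begin{enumerate}
\item[(a)] If $(\Ind_{W'}^W\mu)_\F$ is a non-zero multiple of $\lambda_\F$ for some $\mu\in\Irr W'$, then $\F$ is not cuspidal.
\item[(b)] If $\mu\mapsto(\Ind_{W'}^W\mu)_\F$ is a bijection from a family $\F'$ of $W'$ onto $\F$, then it is the restriction of some $\bJ_{z,b}$.
\end{enumerate}
\end{main}

Thus one inclusion in the Bellamy--Thiel theorem holds for all complex reflection groups.

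\subsection*{Branching matrices}
The literal analogue of the other inclusion is false. The group $G(3,1,2)$ has a non-cuspidal family to which Theorem \ref{B}(b) never applies; see Example \ref{ex}. The hypothesis of Theorem \ref{B}(b) says that the \emph{branching matrix}
\[
\bigl([\Ind_{W'}^W\mu:\lambda]\bigr)_{\mu\in\F',\,\lambda\in\F}
\]
is a permutation matrix. We say that $\F$ is \emph{linearly induced} from $\F'$ if this matrix is square and invertible over $\C$. With this change, both inclusions hold for every infinite family of complex reflection groups.

\begin{main}\label{C}
Suppose that each irreducible factor of $W$ has rank at most two or is one of the groups $G(m,p,n)$. Then, for every $\bc$, a family is cuspidal if and only if it is not linearly induced from a proper parabolic subgroup.
\end{main}

We do not know whether Theorem \ref{C} holds for the remaining irreducible groups $G_{23},\dots,G_{37}$.

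For $G(m,p,n)$ we can list the cuspidal families. A $G(m,1,n)$-invariant parameter is given by numbers $\kappa\in\{0,1\}$ and $k_a$, $a\in\Z/m$, up to scaling, and a family determines a multiset of $n$ complex \emph{contents}; see \S\ref{group}. For $n\ge3$ every parameter is invariant. Let $n_t$ be the multiplicity of the content $t$, and let $\ell_t$ be the number of $a$ with $k_a=t$.

\begin{main}\label{D}
Let $W=G(m,p,n)$ be irreducible with $m,n\ge2$, and let $\bc$ be $G(m,1,n)$-invariant. If $\kappa=1$, a family is cuspidal if and only if
\[
\ell_t+n_{t-1}+n_{t+1}\ge 2n_t\quad\text{for all }t\in\C .
\]
If $\kappa=0$, a family is cuspidal if and only if $\ell_t\ge2$ whenever $n_t>0$.
\end{main}

\begin{remark}
For $p=1$ the leaves were classified by Bellamy, Maksimau and Schedler \cite{BMS} using quiver varieties, and their description of the leaf through a fixed point gives another form of Theorem \ref{D} in that case. We do not use their results. The reduction of leaves to cuspidal points of parabolic subgroups is due to Bellamy \cite{Be1}, and the transport of modules along Hamiltonian flows to Brown and Gordon \cite{BG}. Theorem \ref{A} adds the labelling of the transported modules by characters, and shows that this labelling detects the leaf.
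\end{remark}

\subsection*{Coxeter groups}
For Coxeter groups, the comparison of cuspidal families now reduces to the comparison of families.

\begin{maincor}\label{E}
Let $W$ be a finite Coxeter group and $\bc\ge0$.
\begin{enumerate}
\item[(a)] If a cuspidal Calogero--Moser family is a Lusztig family, then it is a cuspidal Lusztig family.
\item[(b)] If the Gordon--Martino conjecture holds at $\bc$ for $W$ and its parabolic subgroups, then so does \cite[Conjecture B]{BT}.
\end{enumerate}
\end{maincor}

\section{Calogero--Moser families}

This section fixes notation and states the known results that we use.

\subsection{Rational Cherednik algebras}
We assume that $\h^W=0$. The algebra $\sH_\hbar$ is the quotient of $\C[\hbar]\otimes T(\h\oplus\h^*)\rtimes W$ by the relations $[x,x']=[y,y']=0$ and
\[
[y,x]=\hbar(y,x)-\sum_{s}\bc(s)(y,\alpha_s)(\alpha_s^\vee,x)\,s\qquad(x,x'\in\h^*,\ y,y'\in\h).
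\]
Here $s$ runs over the reflections and $(\alpha_s^\vee,\alpha_s)=2$. Put $\sH=\sH_\hbar/\hbar\sH_\hbar$, let $\sZ$ be its centre, and let $\sX$ be the variety of $\sZ$. Let $e\in\C W$ be the symmetrising idempotent.

The following facts are in \cite{EG,Go}. Multiplication identifies $\sH$ with $\C[\h]\otimes\C W\otimes\C[\h^*]$. The ring $\sZ$ is a normal affine domain, $\sH$ is prime and finite over $\sZ$, and $f\mapsto fe$ is an isomorphism $\sZ\to e\sH e$. Over the smooth locus of $\sX$ the algebra $\sH$ is Azumaya, and its simple modules there afford the regular representation of $W$. The central subalgebras $\C[\h]^W$ and $\C[\h^*]^W$ define a finite map $(\pi,\varpi):\sX\to\h/W\times\h^*/W$.

We write $\Irr_z\sH$ for the set of simple modules with central character $z\in\sX$. Exactly one $L\in\Irr_z\sH$ has $eL\ne0$, and then $\dim eL=1$.

\subsection{Symplectic leaves}
Grade $\sH$ by $\deg\h^*=1$, $\deg\h=-1$ and $\deg W=0$. A homogeneous lift $\tilde f\in\sH_\hbar$ of a homogeneous $f\in\sZ$ defines a derivation
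\[
D_f(a)=\hbar^{-1}[\tilde f,\tilde a]\bmod\hbar
\]
of $\sH$ of degree $\deg f$. Its restriction to $\sZ$ is the Poisson bracket $\{f,-\}$. The Euler element $\eu\in\sZ_0$ satisfies $\{\eu,f\}=(\deg f)f$, so Poisson ideals are homogeneous.

By \cite{BG}, the variety $\sX$ has finitely many symplectic leaves. They are smooth, irreducible and locally closed. The closure of the leaf through $z$ is defined by the largest Poisson ideal contained in the maximal ideal $\m_z$.

\subsection{Verma modules and families}
For an $\sH$-module $M$, let $M^\h$ be the subspace killed by $\h$. The Verma module $\Delta(\lambda)=\C[\h]\otimes\lambda$ satisfies $\Hom_\sH(\Delta(\lambda),M)=\Hom_W(\lambda,M^\h)$. It has a unique maximal graded submodule, with simple quotient $L(\lambda)$, and
\[
L(\lambda)^\h\simeq\lambda\simeq L(\lambda)/\h^*L(\lambda).
\]
The $L(\lambda)$ are exactly the simple modules supported at $\C^*$-fixed points of $\sX$ \cite{Go}. A \emph{family} $\F$ consists of all $\lambda$ with a given fixed point $z_\F$. We write $\cL_\F$ for the leaf through $z_\F$, and call $\F$ \emph{cuspidal} if $\cL_\F$ is a point.

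Let $\lambda_\F$ be the unique member of $\F$ with $eL(\lambda_\F)\ne0$. It is also the unique member with smallest $b$-invariant \cite{BR}. Indeed, for $\lambda\in\F$ the lowest $W$-invariant of $\Delta(\lambda)$ comes from a composition factor $L(\lambda_\F)$, whose degree shift is zero if $\lambda=\lambda_\F$ and positive otherwise.

An element of $\sZ_0$ is congruent modulo $\h^*\sH\h$ to a central element of $\C W$, through which it acts on $M^\h$. The space $\sZ_{<0}$ lies in $\sH\h$. So, for $\lambda\in\F$, each $f\in\sZ_{\le0}$ acts on $\Delta(\lambda)$ by the scalar $f(z_\F)$. Put
\[
\sX^+_\F=\{z\in\sX: f(z)=f(z_\F)\text{ for all }f\in\sZ_{\le0}\}.
\]
These sets are disjoint and lie in $\varpi^{-1}(0)$. The $\C^*$-orbit of any $z\in\sX_\F^+$ has $z_\F$ in its closure.

\begin{lem}\label{attr}
If $\varpi(z)=0$, then $z\in\sX_\F^+$ for a unique family $\F$. For every $L\in\Irr_z\sH$, the $W$-module $L^\h$ is non-zero and has all its constituents in $\F$.
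\end{lem}

\begin{proof}
The space $\h$ acts nilpotently on $L$, so $L^\h\neq0$. For each constituent $\lambda$ of $L^\h$, the module $L$ is a quotient of $\Delta(\lambda)$.
\end{proof}

\subsection{Duality}\label{dual}
The map fixing $\h$ and $\h^*$ and inverting the elements of $W$ is an anti-isomorphism from $\sH$ to the rational Cherednik algebra of $(\h^*,W)$ with parameter $s\mapsto\bc(s^{-1})$. It reverses the grading and preserves the leaves. The dual of $L(\lambda)$ is $L(\lambda^*)$, and the singular vectors of $M^*$ form the space $(M/\h^*M)^*$. Each statement about $\varpi^{-1}(0)$ and $L^\h$ therefore has a dual statement about $\pi^{-1}(0)$ and $L/\h^*L$.

\subsection{Parabolic subgroups}
Let $b\in\h$ and $W'=W_b$. We regard $W'$ as a reflection group on the $W'$-stable complement $\h'$ of $\h^{W'}$, with the restricted parameter, and we mark the associated objects with a prime. The trivial group has a single family, which is cuspidal. For an $\sH$-module $M$, let $M_b=M/\m_bM$, where $\m_b\subset\C[\h]$ is the ideal of $b$.

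Bezrukavnikov and Etingof \cite[Theorem 3.2]{BE} identify the completion of $\sH_\hbar$ along $Wb$ with a matrix algebra over a completion of the algebra of $(\h,W')$. The induced isomorphism of centres at $\hbar=0$ is Poisson \cite[\S4]{Be1}. We use this in the following form.

\begin{thm}[Bezrukavnikov--Etingof, Bellamy]\label{BEthm}
There is a bijection $z\mapsto(z',\xi)$ from $\pi^{-1}(Wb)$ to $\pi'^{-1}(0)\times(\h^*)^{W'}$, and there are bijections $L\mapsto L'$ from $\Irr_z\sH$ to $\Irr_{z'}\sH'$, such that
\[
L\simeq\Ind_{W'}^WL'\ \text{ as $W$-modules},\qquad L_b\simeq L'/\h'^*L'\ \text{ as $W'$-modules}.
\]
The leaves through $z$ and $z'$ have the same codimension.
\end{thm}

The defining formulas in \cite{BE} show that these bijections are equivariant for every linear automorphism of $\h$ that normalises $W$ and fixes $\bc$ and $b$.

\section{Singular vectors and symplectic leaves}

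In this section we fix a family $\F$ and decide which points of $\sX_\F^+$ lie on $\cL_\F$.

\subsection{Quotients of the Verma module}

\begin{lem}\label{lift}
Let $M$ be a quotient of $\Delta(\lambda_\F)$ such that $M^\h$ is $\lambda_\F$-isotypic. If $0\to M\to E\to M\to0$ is an exact sequence of $\sH$-modules and $\sZ_{<0}E=0$, then $\eu$ acts on $E$ by the scalar $\eu(z_\F)$.
\end{lem}

\begin{proof}
We may assume $M\ne0$. Let $\beta$ be the degree of the line $eL(\lambda_\F)$, and choose $v\in e\Delta(\lambda_\F)_\beta$ with non-zero image in $L(\lambda_\F)$. Then $v$ generates $\Delta(\lambda_\F)$. Hence $\sH_{-\beta}v=\lambda_\F$, and $\Delta(\lambda_\F)$ is generated by $e\sH_\beta\lambda_\F$.

Choose $\tilde v\in eE$ lifting the image of $v$ in the quotient $M$. Since $\sH$ is finite over $\sZ$ and $\sZ_{<0}E=0$, there is a least $j$ with $N=\sH_j\tilde v\ne0$. Then $N$ is a $W$-submodule of $E^\h$.

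Suppose that $j<-\beta$. Then $N$ maps to zero in the quotient $M$. So it lies in the submodule $M$, and it is $\lambda_\F$-isotypic. It follows that $\sH N$ is a quotient of a sum of copies of $\Delta(\lambda_\F)$, and is generated by $e\sH_\beta N$. But
\[
e\sH_\beta N\subset e\sH_{\beta+j}e\,\tilde v=\sZ_{\beta+j}\,\tilde v=0,
\]
which is a contradiction.

Hence $\sH_{-\beta}\tilde v\subset E^\h$, and $E$ is generated by $E^\h$ together with the submodule $M$. The central element $\eu-\eu(z_\F)$ kills $M$, so its square kills $E$. It acts semisimply on $E^\h$, because it acts there through the centre of $\C W$. So it kills $E^\h$, and therefore $E$.
\end{proof}

\begin{prop}\label{key}
Let $M$ be a quotient of $\Delta(\lambda_\F)$ such that $M^\h$ is $\lambda_\F$-isotypic. Then $M$ is annihilated by the ideal $I$ of $\overline{\cL_\F}$.
\end{prop}

\begin{proof}
The elements of $I$ of degree at most zero kill $\Delta(\lambda_\F)$. If $IM\ne0$, choose a homogeneous $f\in I$ of least degree with $fM\ne0$. Then $\deg f>0$.

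Let $a\in\sH$ act on $E=M\otimes\C[\epsilon]/(\epsilon^2)$ as $a+\epsilon D_f(a)$. This makes $E$ an extension of $M$ by $M$. A homogeneous $g\in\sZ_{<0}$ acts on $E$ as $\epsilon\{f,g\}$. This is zero, because $\{f,g\}$ lies in $I$ and has smaller degree than $f$. By Lemma \ref{lift}, the element $\eu-\eu(z_\F)$ kills $E$. But it acts as $\epsilon\{f,\eu\}=-\epsilon(\deg f)f$, which is not zero.
\end{proof}

\begin{cor}\label{ext}
If $\F$ is cuspidal, then $\Ext^1_\sH(L(\lambda_\F),L(\lambda_\F))=0$.
\end{cor}

\begin{proof}
Write $L=L(\lambda_\F)$. If the group is non-zero, there is a non-split graded extension $E$ with quotient $L$ and with submodule a shift of $L$. By \S\ref{dual} we may assume that the submodule lies in degrees $\ge0$. Then $E_0\subset E^\h$. A copy of $\lambda_\F$ in $E_0$ mapping onto $L_0$ generates $E$, since the extension does not split.

So $E$ is a quotient of $\Delta(\lambda_\F)$, and $E^\h$ is $\lambda_\F$-isotypic. By Proposition \ref{key}, the centre acts on $E$ by scalars. As $E$ is generated by a vector $v\in eE$, we get $eE=\sZ v=\C v$. This contradicts $\dim eE=2$.
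\end{proof}

\subsection{The leaf of a fixed point}

\begin{thm}\label{leaf}
For $z\in\sX_\F^+$ the following are equivalent.
\begin{enumerate}
\item[(i)] The point $z$ lies on $\cL_\F$.
\item[(ii)] The map $L\mapsto L^\h$ is a bijection $\Irr_z\sH\to\F$.
\item[(iii)] For some $L\in\Irr_z\sH$, the module $L^\h$ is $\lambda_\F$-isotypic.
\end{enumerate}
In this case $L\simeq L(L^\h)$ as $W$-modules, for all $L\in\Irr_z\sH$. Moreover, $\cL_\F\cap\sX_\F^+$ is an affine space of dimension $\frac12\dim\cL_\F$.
\end{thm}

\begin{proof}
Clearly (ii) implies (iii). Assume (iii). Then $L$ is a quotient of $\Delta(\lambda_\F)$, so $z\in\overline{\cL_\F}$ by Proposition \ref{key}. On the other hand, the closure of the leaf through $z$ is $\C^*$-stable, so it contains $z_\F$. The two leaves have the same closure, and (i) follows.

To finish, we describe all points of $\overline{\cL_\F}\cap\sX_\F^+$. Let $\dim\cL_\F=2l$. The point $z_\F$ is an isolated fixed point of the smooth variety $\cL_\F$, so the cotangent space of $\cL_\F$ at $z_\F$ has no part of degree zero. The bracket is a non-degenerate pairing of degree zero on this space. We can therefore choose homogeneous $g_1,\dots,g_l\in\sZ_{<0}$ and $f_1,\dots,f_l\in\sZ_{>0}$ whose differentials form a basis of it, with $\{g_i,f_j\}(z_\F)=\delta_{ij}$.

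Each $D_{g_i}$ preserves $\sZ_{<0}\sH$. It is locally nilpotent on $\sH^+=\sH/\sZ_{<0}\sH$, whose grading is bounded below. For $s\in\C^l$ we obtain an automorphism
\[
u_s=\exp(s_1D_{g_1})\cdots\exp(s_lD_{g_l})
\]
of $\sH^+$. For homogeneous $a$, the difference $u_s(a)-a$ is a sum of terms of lower degree.

Let $B$ be the quotient of $\sZ$ by the ideal of $\overline{\cL_\F}$ and by the elements of $\m_{z_\F}$ of degree at most zero. Its set of maximal ideals is $\overline{\cL_\F}\cap\sX_\F^+$. It is a connected graded algebra, generated by $f_1,\dots,f_l$ by Nakayama's lemma. Give $s_i$ the degree $-\deg g_i$. Then $f\mapsto(u_sf)(z_\F)$ defines a graded homomorphism $B\to\C[s_1,\dots,s_l]$, and the image of $f_j$ has linear term $s_j$. So this homomorphism is surjective. Since $B$ has $l$ generators, it is an isomorphism.

Consequently, for any $z\in\overline{\cL_\F}\cap\sX_\F^+$ there is an $s$ such that $\Irr_z\sH$ consists of the twists by $u_s$ of the modules $L(\lambda)$, $\lambda\in\F$. On such a twist, $y\in\h$ and $w\in W$ act as they do on $L(\lambda)$, up to terms of lower degree. So the twist is isomorphic to $L(\lambda)$ as a $W$-module. Its degree zero part is singular and affords $\lambda$. The top homogeneous component of any singular vector of the twist is singular in $L(\lambda)$, so there are no other singular vectors.

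This proves (ii), and hence (i), for every point of $\overline{\cL_\F}\cap\sX_\F^+$. All the assertions follow.
\end{proof}

\section{Truncated induction}

We now establish the basic properties of $\bJ$ and prove Theorems \ref{A} and \ref{B}.

\subsection{Basic properties}
Fix $b\in\h$ and put $W'=W_b$. Let $z$ run over the finite set $\pi^{-1}(Wb)\cap\varpi^{-1}(0)$. Recall that
\[
\bJ_{z,b}(\mu)=\sum_{L\in\Irr_z\sH}[L_b:\mu]\,L^\h .
\]

\begin{lem}\label{basic}
Let $\mu\in\Irr W'$.
\begin{enumerate}
\item[(a)] The sum $\sum_z\bJ_{z,b}(\mu)$ is a subrepresentation of $\Ind_{W'}^W\mu$.
\item[(b)] The modules $L_b$, for $L\in\Irr_z\sH$, are non-zero. Their constituents all lie in a single family $\F'_z$ of $W'$.
\item[(c)] If $(\Ind_{W'}^W\mu)_\F\ne0$, then $\bJ_{z,b}(\mu)\ne0$ for some $z\in\sX_\F^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\lambda\in\Irr W$, the module $\Delta(\lambda)$ maps onto $\bigoplus_LL^{\oplus[L^\h:\lambda]}$, where $L$ runs over the simple modules at all the points $z$. The fibre $\Delta(\lambda)_b$ is the restriction of $\lambda$ to $W'$. Taking fibres gives
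\[
[\lambda|_{W'}:\mu]\ge\sum_L[L^\h:\lambda]\,[L_b:\mu].
\]

(b) This follows from Theorem \ref{BEthm} and the dual of Lemma \ref{attr} for $W'$.

(c) Choose $\lambda\in\F$ whose restriction contains $\mu$. The quotient of $\Delta(\lambda)$ by the ideal of $Wb$ in $\C[\h]^W$ is finite-dimensional, and its fibre at $b$ is $\lambda|_{W'}$. Taking fibres is right exact, so some composition factor $L$ of this quotient has $[L_b:\mu]\ne0$. Its central character lies in $\sX_\F^+$, and $L^\h\ne0$.
\end{proof}

\subsection{Cuspidal families}

\begin{proof}[Proof of Theorem \ref{A}]
We begin with (c). Suppose that $\bJ_{z,b}$ restricts to a bijection $\F'\to\F$. Then $\F'=\F'_z$, and some $L\in\Irr_z\sH$ has $L^\h=\lambda_\F$. By Lemma \ref{attr} and Theorem \ref{leaf}, the point $z$ lies on $\cL_\F$, and $L\mapsto L^\h$ is a bijection $\Irr_z\sH\to\F$. By Lemma \ref{basic}(b), the module $L$ with $L^\h=\bJ_{z,b}(\mu)$ must have $L_b=\mu$.

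Thus $L'\mapsto L'/\h'^*L'$ is a bijection $\Irr_{z'}\sH'\to\F'$. The dual of Theorem \ref{leaf} shows that $z'\in\cL_{\F'}$, and that $L'\simeq L(\mu)$ as $W'$-modules. Theorem \ref{BEthm} now gives (c).

For (b), let $\dim\cL_\F=2l$. By Theorem \ref{BEthm}, any $z\in\cL_\F$ with $\pi(z)=Wb$ satisfies $\dim\h^{W_b}\le l$, with equality exactly when $\{z'\}$ is a leaf. The variety $\cL_\F\cap\sX_\F^+$ has dimension $l$, and $\pi$ has finite fibres on it. So it contains a point $z$ for which equality holds.

Then $z'=z_{\F'}$ for a cuspidal family $\F'$ of $W_b$. By Theorem \ref{BEthm}, the map $L\mapsto L_b$ is a bijection $\Irr_z\sH\to\F'$. By Theorem \ref{leaf}, the map $L\mapsto L^\h$ is a bijection $\Irr_z\sH\to\F$. Hence $\bJ_{z,b}$ is a bijection $\F'\to\F$.

Part (a) follows from (b) and (c), since a proper parabolic subgroup has smaller rank than $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
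(a) Choose $b$ with $W_b=W'$, so that $b\ne0$. By Lemma \ref{basic}(c), there are $z\in\sX_\F^+$ and $L\in\Irr_z\sH$ with $[L_b:\mu]\ne0$. By Lemmas \ref{attr} and \ref{basic}(a), the module $L^\h$ is contained in $(\Ind\mu)_\F$, so it is $\lambda_\F$-isotypic. Theorem \ref{leaf} gives $z\in\cL_\F$. As $\pi(z)\ne0$, we have $z\ne z_\F$, and $\F$ is not cuspidal.

(b) Call the bijection $j$, and apply the argument above to $\mu=j^{-1}(\lambda_\F)$. It gives a point $z\in\cL_\F$ with $\F'_z=\F'$. The map $L\mapsto L^\h$ is a bijection $\Irr_z\sH\to\F$, and Lemma \ref{basic}(a),(b) forces $L_b=j^{-1}(L^\h)$. Hence $\bJ_{z,b}=j$ on $\F'$.
\end{proof}

In particular, a family is a singleton if and only if it is $\bJ$-induced from the trivial subgroup, and also if and only if it is linearly induced from the trivial subgroup.

\section{Groups of rank at most two}

Here we prove Theorem \ref{C} in rank at most two. No knowledge of the families is needed.

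\subsection{Rank one}\label{rankone}
The only proper parabolic subgroup is trivial. So a family is cuspidal exactly when it is not a singleton, and Theorem \ref{C} holds.

We record the simple modules. Let $\mu_a=(\h^*)^{\otimes a}$ for $a\in\Z/|W|$. There are numbers $k_a$ such that $[y,x]$ acts on $\mu_a$ by $k_a-k_{a+1}$. The families are the level sets of $a\mapsto k_a$. As a $W$-module, $L(\mu_a)$ is $\mu_a\oplus\dots\oplus\mu_{a+j-1}$, where $j>0$ is least with $k_{a+j}=k_a$. Hence
\begin{equation}\label{cyc}
\chi_{L(\mu)}\cdot(1-\chi_{\h^*})=\mu-\mu^+,
\end{equation}
where $\mu\mapsto\mu^+$ permutes each family in a single cycle.

\subsection{Rank two}
Let $\lambda\in\F$. The $\tau$-isotypic part of the Koszul complex $\wedge^\bullet\h^*\otimes L(\lambda)$ computes $\Ext^\bullet_\sH(\Delta(\tau),L(\lambda))$. This vanishes for $\tau\notin\F$, because $\sZ_0$ acts on the two modules by different characters. Therefore the graded Euler characteristic
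\[
N_\lambda(q)(w)=\sum_iq^i\tr\bigl(w\,|\,L(\lambda)_i\bigr)\cdot\det(1-qw\,|\,\h^*)
\]
is a $\Z[q]$-linear combination of the characters in $\F$. Ciubotaru \cite{Ci} uses a similar observation, phrased in terms of Dirac cohomology.

\begin{prop}\label{ranktwo}
Theorem \ref{C} holds if $W$ has rank two.
\end{prop}

\begin{proof}
Suppose that $\F$ is cuspidal, and put $L=L(\lambda_\F)$ and $V=\h\oplus\h^*$. By the Koszul resolution \cite[(2.5)]{EG}, the groups $\Ext^i_\sH(L,L)$ are the cohomology of the complex $\Hom_W(\wedge^iV\otimes L,L)$, $0\le i\le4$. This complex is self-dual under the trace pairing. By Corollary \ref{ext}, both $\Ext^1$ and $\Ext^3$ vanish. Hence the Euler characteristic
\[
\frac1{|W|}\sum_{w\in W}|\chi_L(w)|^2\det(1-w\,|\,V)
\]
is positive. So $\chi_L(w)\ne0$ for some $w$ with $\h^w=0$. Then $N_{\lambda_\F}(1)$ is a non-zero element of $\Z\F$ that vanishes on every proper parabolic subgroup. Therefore no branching matrix from such a subgroup is invertible.

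Suppose now that $\F$ is neither cuspidal nor a singleton. By Theorem \ref{A}, there is a bijection $\bJ:\F'\to\F$, where $\F'$ is a cuspidal family of a parabolic subgroup $W'$ of rank one. For $\mu\in\F'$, put
\[
\delta_\mu=-\frac{d}{dq}N_{\bJ\mu}(q)\Big|_{q=1}\in\Z\F .
\]
We have $\delta_\mu(1)=0$, since $(1-q)^2$ divides $N_{\bJ\mu}(q)(1)$. For $1\ne w\in W'$ we have
\[
\delta_\mu(w)=\chi_{L(\bJ\mu)}(w)\,\bigl(1-\chi_{\h'^*}(w)\bigr).
\]
A conjugate $gwg^{-1}$ lies in $W'$ only if $g\in N_W(W')$, and then it equals $w$. So Theorem \ref{A}(c) and \eqref{cyc} give
\[
\delta_\mu|_{W'}=[N_W(W'):W']\,(\mu-\mu^+).
\]
Consider the map $\C\F\to\C\F'$ given by restriction followed by projection. Its image contains every vector with coordinate sum zero. It also contains the image of $\bJ\mu$, whose coordinate sum is positive. So the map is surjective. Since $|\F|=|\F'|$, it is bijective.
\end{proof}

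\section{The groups $G(m,p,n)$}

In this section we prove Theorem \ref{D} and complete the proof of Theorem \ref{C}. The cases $\kappa=1$ and $\kappa=0$ are treated separately.

\subsection{The group and its families}\label{group}
Let $m=pd\ge2$ and $n\ge2$. Put $G=G(m,1,n)$ and $K=G(m,p,n)$, and assume that $K$ is irreducible. Let $\bc$ be a $G$-invariant parameter for $K$, extended by zero to $G$. Let $\zeta$ be a primitive $m$-th root of unity. The quotient $G/K$ is generated by $\gamma=\mathrm{diag}(\zeta,1,\dots,1)$. Up to $G$-conjugacy, the proper parabolic subgroups of $K$ are
\begin{equation}\label{parab}
K'=G(m,p,r)\times\s_\alpha\qquad(0\le r<n,\ \alpha\vdash n-r).
\end{equation}

A vector has \emph{colour} $\varphi\in(\Z/m)^n$ if the diagonal matrices act on it as on the monomial $x^\varphi$. Let $\tau_{ij}\in\C G$ act on vectors of colour $\varphi$ as the transposition $s_{ij}$ if $\varphi_i=\varphi_j$, and as zero otherwise. On vectors of colour $\varphi$ we have
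\begin{equation}\label{rel}
[y_i,x_i]=k_{\varphi_i}-k_{\varphi_i+1}+\kappa\sum_{j\ne i}\tau_{ij},
\end{equation}
where $\kappa=-m\,\bc(s_{12})$ and the $k_a$ are numbers with $k_{a+d}=k_a$. We rescale $\bc$ so that $\kappa\in\{0,1\}$.

The irreducible $G$-modules are labelled by multipartitions $\lambda=(\lambda^a)_{a\in\Z/m}$ of $n$, with $\lambda^a$ belonging to the colour $a$. The box in row $i$ and column $j$ of $\lambda^a$ has \emph{content} $k_a+\kappa(j-i)$. The Dunkl--Opdam elements are
\[
Y_i=x_iy_i+k_{\varphi_i}+\kappa\sum_{j<i}\tau_{ij}.
\]

\begin{thm}[Martino \cite{Ma}]\label{martino}
The $Y_i$ commute, and $A(u)=\prod_i(u-Y_i)$ has central coefficients. It acts on $L(\lambda)$ as the monic polynomial whose roots are the contents of $\lambda$. Two multipartitions lie in the same family of $G$ if and only if they have the same multiset of contents.
\end{thm}

Let $\Sigma\simeq\Z/p$ be the group generated by the shift $a\mapsto a+d$. It preserves every family $\cQ$ of $G$. By Clifford theory, restriction identifies the $\Sigma$-orbits in $\Irr G$ with the $\gamma$-orbits in $\Irr K$, and the members of a free $\Sigma$-orbit restrict irreducibly.

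By \cite[\S4.3]{BT}, we have $\sZ(G)=\sZ(K)^{\gamma}$ as Poisson algebras, and the families of $K$ lying under $\cQ$ form a single $\gamma$-orbit. They are singletons if $\cQ$ is a singleton. The next lemma is essentially in \cite{Be2}. It holds for $n=1$ and for $G(2,2,2)$ as well.

\begin{lem}\label{free}
If $|\cQ|>1$, then $\cQ$ contains a free $\Sigma$-orbit, and a unique family $\F_\cQ$ of $K$ lies under $\cQ$.
\end{lem}

\begin{proof}
We may assume $p>1$. Some member of $\cQ$ is not fixed by $\Sigma$. Otherwise we could take two distinct members and replace the first $d$ components of one by those of the other, and so obtain a member that is not fixed.

For such a member $\lambda$ there is an $a$ for which the partitions $\lambda^{a+jd}$ are not all equal. Reorder them so that equal ones are adjacent. The result lies in $\cQ$ and has trivial stabiliser. Its restriction to $K$ is irreducible, so the family containing that restriction is $\gamma$-stable.
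\end{proof}

\subsection{Symbols}
Until the end of \S\ref{nondom} we assume that $\kappa=1$. The \emph{symbol} of a multipartition $\lambda$ has $m$ rows, and row $a$ has beads at the positions $k_a+\lambda^a_j-j+1$, $j\ge1$. Adding a box of content $t$ moves a bead from $t$ to $t+1$. Let $\nu(t)$ be the number of beads at position $t\in\C$. Then
\begin{equation}\label{nu}
\nu(t)-\nu(t+1)=\ell_t+n_{t-1}+n_{t+1}-2n_t .
\end{equation}
The families of the groups $G(m,1,r)$ are the sets $\cQ_\nu$ of multipartitions with a given function $\nu$. We call $\nu$ \emph{dominant} if $\nu(t)\ge\nu(t+1)$ for all $t$. By \eqref{nu}, this is the condition in Theorem \ref{D}.

Fix distinct positions $s,t$ with $s-t\in\Z$. Exchanging them in all rows gives a $\Sigma$-equivariant bijection between two families. There is also an action of $\mathfrak{sl}_2$ on the span of all multipartitions, which commutes with $\Sigma$. The operator $\mathsf f$ sums over the ways of moving one bead from $s$ to an empty position $t$ in its row, and $\mathsf e$ moves a bead back. The members of $\cQ_\nu$ have weight $\nu(s)-\nu(t)$.

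\begin{lem}\label{count}
Let $\nu$ be dominant, and let $\cQ_{\nu'}$ be a family that contains a free $\Sigma$-orbit. If some member of $\cQ_{\nu'}$ is properly contained in a member of $\cQ_\nu$, then $\cQ_\nu$ has more $\Sigma$-orbits than $\cQ_{\nu'}$.
\end{lem}

\begin{proof}
The function $\nu'$ is strictly larger than $\nu$ in the dominance order, and so is its dominant rearrangement $\nu''$. Hence we can pass from $\nu''$ to $\nu$ by a non-empty sequence of steps of the following kind: choose $s,t$ with $s-t\in\Z$ at which the values differ by some $\delta\ge2$, lower the larger value (at $s$) by one, and raise the smaller by one.

The operator $\mathsf f$ is injective in positive weight, and in particular on $\Sigma$-invariants. So no step decreases the number of orbits. The first step increases it, provided that the new family spans a space containing a non-zero $\Sigma$-invariant vector killed by $\mathsf e$. We construct such a vector.

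Since $\cQ_{\nu''}\simeq\cQ_{\nu'}$ as $\Sigma$-sets, there is a $\mu\in\cQ_{\nu''}$ with trivial stabiliser. Let $I$ be the set of rows of $\mu$ with a bead at exactly one of $s,t$. Put $N=|I|$, and let $j-1$ of these beads be at $t$. Then $N=2(j-1)+\delta\ge2j$. The multipartitions obtained from $\mu$ by moves between $s$ and $t$ span a copy of $(\C^2)^{\otimes I}$. Its vectors of weight $\delta-2$ killed by $\mathsf e$ form the Specht module $S^{(N-j,j)}$ for the permutations of $I$.

Let $\Sigma_0\subset\Sigma$ be the stabiliser of this copy. It is enough to find a non-zero $\Sigma_0$-invariant vector in the Specht module, since we can then add up its translates under $\Sigma/\Sigma_0$. If $j=1$, then $\Sigma_0$ fixes $\mu$ and is trivial.

Let $j\ge2$. The cyclic group $\Sigma_0$ acts freely on $I$, so it acts by powers of an $N$-cycle. By \cite{KW}, the dimension of the fixed space of an $N$-cycle on a Specht module is the number of standard tableaux of that shape with major index divisible by $N$. The tableau with second row $j,\ N-j+2,\ N-j+3,\ \dots,\ N$ has descents $j-1$ and $N-j+1$, so its major index is $N$.
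\end{proof}

\subsection{The dominant case}

\begin{prop}\label{dom}
If $\nu$ is dominant, then a unique family $\F$ of $K$ lies under $\cQ=\cQ_\nu$. It is cuspidal, and it is not linearly induced from a proper parabolic subgroup.
\end{prop}

\begin{proof}
Some member of $\cQ$ properly contains a multipartition with one box, and such a multipartition has trivial stabiliser in $\Sigma$. By Lemma \ref{count}, the set $\cQ$ has at least two $\Sigma$-orbits. So $\F=\F_\cQ$ is defined and $|\F|>1$.

Suppose that $\F$ is linearly induced from a family $\F'$, or $\bJ$-induced from a cuspidal family $\F'$, of a subgroup $K'$ as in \eqref{parab}. By Theorem \ref{A}, it suffices to rule out both possibilities.

The families of $\s_\alpha$ are singletons, because $\kappa\ne0$ \cite[\S5]{BT}. Since $|\F'|=|\F|>1$, the group $G(m,p,r)$ is non-trivial and $\F'=\F_{\cQ'}\boxtimes\{\chi\}$, where $\cQ'$ is a family of $G(m,1,r)$ with $|\cQ'|>1$. The branching matrix is non-zero, so some member of $\cQ'$ is contained in a member of $\cQ$.

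The element $\gamma$ normalises $K'$ and stabilises $\F'$ and $\F$. In the first case, the branching matrix is a $\gamma$-equivariant isomorphism between $\C\F'$ and $\C\F$.

In the second case, let the bijection be $\bJ_{z,b}$. Then $z'=z_{\F'}$, by the proof of Theorem \ref{A}(c). The element $\gamma$ fixes $z'$, and it acts trivially on $\h^{K'}$ and $(\h^*)^{K'}$. By the equivariance in Theorem \ref{BEthm}, it fixes $z$. Hence $\bJ_{z,b}$ is $\gamma$-equivariant.

In both cases $\F'$ and $\F$ have the same number of $\gamma$-orbits. So $\cQ'$ and $\cQ$ have the same number of $\Sigma$-orbits. This contradicts Lemmas \ref{free} and \ref{count}.
\end{proof}

\subsection{The non-dominant case}\label{nondom}

\begin{prop}\label{lin}
If $\nu$ is not dominant, then every family of $K$ under $\cQ=\cQ_\nu$ is linearly induced from a proper parabolic subgroup.
\end{prop}

\begin{proof}
Singleton families are linearly induced, so we may assume $|\cQ|>1$. Choose $t$ with $r=\nu(t+1)-\nu(t)>0$. Let $\cQ'$ be the family obtained by exchanging the positions $t$ and $t+1$. Its members have $r$ fewer boxes of content $t$, and $n-r\ge1$ because $|\cQ'|>1$. We take
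\[
K'=G(m,p,n-r)\times\s_r,\qquad\F'=\F_{\cQ'}\boxtimes\{\mathrm{triv}\}.
\]

For $\mu\in\cQ'$ and $\lambda\in\cQ$, the multiplicity space of $\mu\boxtimes\mathrm{triv}$ in the restriction of $\lambda$ to $G(m,1,n-r)\times\s_r$ is a tensor product $\bigotimes_aM(\mu^a,\lambda^a)$ of multiplicity spaces for symmetric groups. It is zero unless $\mu\subset\lambda$. If $\mu\subset\lambda$, each $\lambda^a/\mu^a$ has at most one box, since all its boxes have content $t$, and so each factor is a line. For $p=1$ the branching matrix is therefore the inclusion matrix of $\cQ'$ and $\cQ$. This is the matrix of $\mathsf f^r/r!$ from weight $r$ to weight $-r$, for the positions $t,t+1$, and it is invertible.

For general $p$ we keep track of $\Sigma$. Decomposition by colour identifies $G$-modules with $\s_n$-equivariant vector bundles on the finite set $(\Z/m)^n$. It identifies $K$-modules with $(\s_n\times\Sigma)$-equivariant bundles, where $\Sigma$ shifts all coordinates at once. The fibre of $\lambda$ at $\varphi$ is the tensor product over $a$ of the Specht modules of the $\lambda^a$ on the sets $\varphi^{-1}(a)$. The group $\Sigma$ acts on $\bigoplus_{\lambda\in\cQ}\lambda$ by renumbering these factors. Thus $\mathcal V\mapsto\bigoplus_\lambda\mathcal V_\lambda\otimes\lambda$ is an equivalence from $\Sigma$-equivariant vector bundles on $\cQ$ to $K$-modules with constituents in $\F_\cQ$. The same holds for $\cQ'$.

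Restriction to $K'$ is the direct image along the projection to the first $n-r$ coordinates. Choose a basis vector in each line $M(\beta,\beta')$, depending only on the partitions $\beta,\beta'$. Then $\Sigma$ permutes the resulting basis vectors of the multiplicity spaces. So the $\F'$-part of the restriction of $\mathcal V$ is the equivariant bundle $\mu\mapsto\bigoplus_{\lambda\supset\mu}\mathcal V_\lambda$ on $\cQ'$.

Taking traces of elements of $\Sigma$ on fibres gives an isomorphism $\C\F_\cQ\simeq\bigoplus_{g\in\Sigma}(\C\cQ^g)^\Sigma$, and likewise for $\cQ'$. On the summand $g$, restriction is given by the inclusion matrix of $\cQ'^g$ and $\cQ^g$. Let $g$ have order $q$. Both sets are empty unless $q$ divides all values of $\nu$. If it does, they are the families of multipartitions with $m/q$ components attached to $\nu/q$ and to its exchange. The inclusion matrix is then that of $\mathsf f^{r/q}/(r/q)!$, which is invertible and commutes with $\Sigma$.
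\end{proof}

It remains to show that these families are not cuspidal. We compute one Poisson bracket, using the matrices of Etingof and Ginzburg \cite[\S11]{EG}. The result is a classical limit of the affine Yangian relation used by Kodera and Nakajima \cite{KN}; we give a direct proof. Put
\[
P(u)=\prod_{a=1}^m(u-k_a),\qquad\psi(u)=P(u)\,\frac{A(u-1)A(u+1)}{A(u)^2}.
\]
We write $\res$ for the sum of the residues at all finite values of $u$.

\begin{prop}\label{bracket}
Let $f=-\frac1m\sum_ix_i^m$. For every polynomial $g$ there is a $T_g\in\sZ(G)$ with $\{f,T_g\}=-\res(g\psi)$. If $\nu$ is not dominant, then no family of $K$ under $\cQ_\nu$ is cuspidal.
\end{prop}

\begin{proof}
Let $L$ be the simple module at a general point of $\sX(G)$. Let $U\subset L$ be the space of invariants under the subgroup $G(m,1,n-1)$ acting on the indices $2,\dots,n$. Write $U=\bigoplus_aU_a$ according to the colour $\varphi_1=a$, so that $\dim U_a=n$. The operators $x=x_1$ and $y=y_1$ map $U_a$ to $U_{a+1}$ and $U_{a-1}$.

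\emph{Step 1: the matrices.} The sum $\sum_{j>1}\tau_{1j}$ is zero on $U_a$ for $a\ne0$. On $U_0$ it equals $ne-1$, and $e$ has rank one. By \eqref{rel}, the operators $xy+k_a$ and $yx+k_{a+1}$ agree on $U_a$ for $a\ne0$. On $U_0$ call them $R$ and $R'$. Then $R$ is the restriction of $Y_1$, and $R'=R+ne-1$. For $0\le i\le m$, we obtain the following identities on $U_0$:
\[
Rx^m=x^mR',\qquad y^mR=R'y^m,\qquad y^ix^i=\prod_{a=1}^i(R'-k_a),\qquad x^iy^i=\prod_{a=m-i+1}^m(R-k_a).
\]

The polynomial $A(u)$ is irreducible over the fraction field of $\sZ(G)$. Indeed, $\sZ(G)$ is normal, and the leading term $\prod_i(u-x_iy_i)$ is irreducible over the associated graded ring $\C[\h\oplus\h^*]^G$. Since $A(R)=0$, it follows that $\det(u-R)=A(u)$. As $x^m$ is invertible on $L$, we also have $\det(u-R')=A(u)$.

\emph{Step 2: the bracket.} Define $T_g=\tr_{U_0}(y^mg(R))$. This is the reduced trace of an element of $\sH(G)$, so it lies in the normal ring $\sZ(G)$. Derivations commute with the reduced trace. The derivation $D_f$ kills $x$ and $G$, and $D_f(y)=x^{m-1}$. In particular $D_f(R)=x^m$.

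Let $\rho(u)=(u-R)^{-1}$ and $\rho'(u)=(u-R')^{-1}$. For a polynomial $h$, the expression $h[R',R]=\res(h\rho'\rho)$ is the divided difference of $h$, with $R'$ written on the left and $R$ on the right. By Step 1,
\[
D_f(y^m)=\sum_{i+j=m-1}(y^ix^i)(x^jy^j)=P[R',R],\qquad y^mD_f(g(R))=P(R')\,g[R',R].
\]
The Leibniz rule for divided differences gives
\[
\{f,T_g\}=\tr\,(Pg)[R',R]=\res\bigl(Pg\tr(\rho'\rho)\bigr).
\]

\emph{Step 3: the trace.} Write $ne=vw$ on $U_0$, with $v$ a column and $w$ a row, and put $\theta(u)=w\rho(u)v$. We have $\rho'-\rho=\rho'(vw-1)\rho$ and $\tr\rho'=\tr\rho$. Hence $\tr(\rho'\rho)=w\rho\rho'v$. From $u-R'=(u+1-R)-vw$ we get
\[
1-\theta(u+1)=\frac{A(u)}{A(u+1)},\qquad\rho'(u)v=\frac{\rho(u+1)v}{1-\theta(u+1)}.
\]
Since $\rho(u)\rho(u+1)=\rho(u)-\rho(u+1)$, it follows that
\[
\tr(\rho'\rho)=\frac{\theta(u)-\theta(u+1)}{1-\theta(u+1)}=1-\frac{A(u-1)A(u+1)}{A(u)^2}.
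\]
Thus $\{f,T_g\}=-\res(g\psi)$ at a general point. The right-hand side is a polynomial in the coefficients of $A$, so the identity holds in $\sZ(G)$.

Finally, evaluate at $z_{\cQ_\nu}$. By Theorem \ref{martino} and \eqref{nu}, the order of $\psi$ at $u=t$ is $\nu(t)-\nu(t+1)$. If $\nu$ is not dominant, then $\psi$ has a pole, and $\res(g\psi)\ne0$ for some $g$. Since $\sZ(G)$ is a Poisson subalgebra of $\sZ(K)$, the bracket is non-zero at every point of $\sX(K)$ over $z_{\cQ_\nu}$.
\end{proof}

\begin{ex}\label{ex}
Take $W=G(3,1,2)$ with $\kappa=1$ and $k_0=k_1=k_2=0$. The three characters of degree two form a family $\F$, with contents $\{0,0\}$. As $\ell_0=3<4=2n_0$, it is not cuspidal. Up to conjugacy, the proper parabolic subgroups are $1$, $\s_2$ and the cyclic group $C_3$. The $\F$-part of any character induced from one of them has at least two distinct constituents. So no branching matrix for $\F$ is a permutation matrix. The matrix from the unique family of $C_3$ is
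\[
\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix},
\]
and $\bJ$-induction selects one of the two permutation matrices contained in it.
\end{ex}

\subsection{The degenerate case}

\begin{prop}\label{deg}
Let $\kappa=0$, and let $\F$ be a family of $K$ under $\cQ$. If $\ell_t=1$ and $n_t>0$ for some $t$, then $\F$ is not cuspidal, and it is linearly induced from a proper parabolic subgroup. Otherwise $\F$ is cuspidal, and it is not linearly induced from such a subgroup.
\end{prop}

\begin{proof}
In the first case $p=1$, because $p$ divides $\ell_t$. Let $\cQ'$ be the family of $G(m,1,n-n_t)$ obtained by deleting the boxes of content $t$. Then $\cQ'\boxtimes\Irr\s_{n_t}$ is a family of $G(m,1,n-n_t)\times\s_{n_t}$, and its branching matrix with $\F$ is a permutation matrix. Theorem \ref{B} shows that $\F$ is not cuspidal.

Now assume that $\ell_t\ge2$ whenever $n_t>0$. Then $|\cQ|>1$ and $\F=\F_\cQ$.

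\emph{Cuspidality.} The parameter is supported on the normal reflection subgroup $C_d^n$ of $K$. By \cite[\S4.3]{BT}, the algebra $\sZ(K)$ is the ring of $K$-invariants in $\sZ(C_d)^{\otimes n}$, and $z_\F$ is the image of a tuple $\tilde z$ of fixed points. If $p=1$, every entry of $\tilde z$ is cuspidal by \S\ref{rankone}, and hence so is $z_\F$.

Let $p>1$. The algebra $\sZ(C_d)^{\otimes n}$ is generated by the $x_i^d$, the $y_i^d$ and the Euler elements $\eu_i$ of the factors. Let $f\in\sZ(K)$. Some diagonal matrix in $K$ has $i$-th entry $\zeta$. It fixes $\tilde z$ and $f$, and it multiplies $x_i^d$ and $y_i^d$ by roots of unity different from $1$. So $\{f,x_i^d\}$ and $\{f,y_i^d\}$ vanish at $\tilde z$. The bracket $\{f,\eu_i\}$ also vanishes there, because the $i$-th entry of $\tilde z$ is a fixed point. Hence $\F$ is cuspidal.

\emph{Branching.} Let $\F'$ be a family of a subgroup \eqref{parab}. Its first factor lies under a family $\cQ'$ of $G(m,1,r)$, with content multiplicities $n'_s$. Choose $t$ with $n'_t<n_t$. We construct a non-zero element of $\C\F$ whose restriction has no component in $\F'$.

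Identify $\bigoplus_r\C\Irr G(m,1,r)$ with the polynomial ring in power sums $\mathsf p_j^{(a)}$, where $j\ge1$, $a\in\Z/m$ and $\deg\mathsf p_j^{(a)}=j$. Call $\mathsf p_j^{(a)}$ an $s$-variable if $k_a=s$. Then $\C\cQ$ consists of the polynomials of degree $n_s$ in the $s$-variables, for each $s$. Restriction to $G(m,1,r)\times\s_{n-r}$ is the part of bidegree $(r,n-r)$ in the substitution $\mathsf p_j^{(a)}\mapsto\mathsf p_j^{(a)}+\mathsf p_j$.

Consider a product $\delta\in\C\cQ$ of non-zero linear forms $\sum_{k_a=s}\beta_a\mathsf p_j^{(a)}$, in which every factor with $s=t$ has $\sum_a\beta_a=0$. The substitution fixes these factors, so the restriction of $\delta$ has no component in $\cQ'$. If $\delta$ is also $\Sigma$-invariant, then it is supported on $K$, and $\delta|_K$ is the required element.

For $p=1$ such a $\delta$ exists because $\ell_t\ge2$. For $p>1$, choose a non-trivial character $\omega$ of $\Sigma$. For each $j$ and each $s$ with $n_s>0$, there are linear forms transforming by any prescribed character of $\Sigma$, and those transforming by $\omega^{\pm1}$ have coefficient sum zero. If $n_t\ge2$, take two factors with $s=t$, transforming by $\omega$ and $\omega^{-1}$. If $n_t=1$, take one factor with $s=t$ transforming by $\omega$, and one with another value of $s$ transforming by $\omega^{-1}$; this is possible since $n\ge2$. Take all remaining factors to be invariant.
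\end{proof}

\subsection{Proof of Theorems \ref{C} and \ref{D}}
Theorem \ref{D} follows from Propositions \ref{dom}, \ref{bracket} and \ref{deg}. Together with Proposition \ref{lin}, these also prove Theorem \ref{C} for $G(m,p,n)$ with $m\ge2$ and $n\ge3$. Groups of rank at most two were treated in \S\ref{rankone} and Proposition \ref{ranktwo}.

For $W=\s_n$ and $\bc\ne0$, all families are singletons. For $\bc=0$ the only family is $\Irr\s_n$. It is cuspidal, and the indicator function of the $n$-cycles restricts to zero on every proper parabolic subgroup.

Finally, let $W$ be reducible. Families and parabolic subgroups are products, and a family is cuspidal exactly when all its factors are. A branching matrix is the Kronecker product of those of the factors, so it is invertible exactly when they all are. This completes the proof of Theorem \ref{C}.\qed

\section{Coxeter groups}

We conclude with the proof of Corollary \ref{E}. For Lusztig families, the $\mathbf a$-invariant and the lists of cuspidal families, we refer to \cite{Lu1,Lu2,GJ}.

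\begin{proof}[Proof of Corollary \ref{E}]
(a) Let $\F$ be both a Calogero--Moser family and a non-cuspidal Lusztig family. The $\mathbf a$-invariant is constant on $\F$ and on $\F\otimes\mathrm{sgn}$. So each member of $\F$, and in particular $\lambda_\F$, has the form $(\Ind_{W'}^W\mu)_\F$ with $W'$ a proper parabolic subgroup and $\mu$ irreducible. By Theorem \ref{B}(a), the family $\F$ is not cuspidal as a Calogero--Moser family.

(b) We may assume that $W$ is irreducible. By \cite{BT,BoT} we may also assume that $\bc>0$ and that $W$ has type $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$. Then $W$ has one cuspidal Lusztig family $\F$, of size $5$, $2$, $17$, $2$ or $16$ respectively. In view of (a), we must show that $\F$ is a cuspidal Calogero--Moser family.

If it is not, then by Theorem \ref{A}(b) it is $\bJ$-induced from a cuspidal family $\F'$ of a proper parabolic subgroup. By (a), $\F'$ is a cuspidal Lusztig family. In type $E$, the proper parabolic subgroups that have one are of type $\emptyset$, $D_4$, $E_6$ or $E_7$, with sizes $1$, $3$, $5$ and $2$. In type $H$ they are of type $\emptyset$, $I_2(5)$ or $H_3$, with sizes $1$, $2$ and $2$. Since $|\F|=|\F'|$, the only possibility is that $W=H_3$ and $\F'$ consists of the two characters of degree two of $I_2(5)$.

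Exactly one of the two simple modules in $\F'$ has dimension two \cite[\S8]{BT}. By Theorem \ref{A}(c), the two simple modules in $\F$ would then have different dimensions. But $\F$ consists of the two characters of degree four, and their simple modules are exchanged by the automorphism $x\mapsto x$, $y\mapsto-y$, $w\mapsto\mathrm{sgn}(w)w$ of $\sH$. This is a contradiction.
\end{proof}

\end{document}
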